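\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\dd}{\floor{(\ell+\frac12)n}}

\title{A Short Proof of the Ordinal Maximin Share\\ Approximation for Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent's $\ell$-out-of-$d$ maximin share (MMS) is the most she can secure if she splits a set of indivisible goods into $d$ bundles and is left with the worst $\ell$ of them. Hosseini, Searns and Segal-Halevi proved that $n$ agents with additive valuations can all be given their $\ell$-out-of-$\dd$ MMS, for every $\ell\geq 1$. We prove this theorem, for all $\ell$ and $n$, in about one page. We split the $\ell n$ best goods evenly among $n$ bags and fill the bags in any order. The analysis is one application of the pigeonhole principle. The same count shows that such an allocation can be computed in polynomial time, with no loss in the guarantee.
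\end{abstract}

\section{Introduction}

When goods cannot be cut, it may be impossible to give each of $n$ agents a $1/n$ fraction of her total value. The maximin share (MMS) of \citet{budish} is a more modest benchmark: the value of the worst bundle in the agent's best partition into $n$ bundles. Even this benchmark cannot always be met \citep{kpw}. An \emph{ordinal} approximation relaxes it by asking the agent to form $d>n$ bundles. More generally, her \emph{$\ell$-out-of-$d$ MMS} lets her keep the $\ell$ worst of the $d$ bundles \citep{bnt}.

The main theorem of \citet{hss} says that $d=\dd$ bundles always suffice. Its proof rescales the agents' MMS bundles and runs a restricted Lone Divider algorithm, which relies on envy-free matchings. To show that the divider never gets stuck, it bounds the average waste of her bundles in three cases. The hardest case takes three further rounds of bundle construction. This raises a question:
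\begin{quote}
\emph{Is there a direct reason, valid for all $\ell$ and $n$, why $\floor{n/2}$ spare bundles are enough?}
\end{quote}

\subsection{Our Contributions}

In \textbf{Section~\ref{sec:exist}}, we give a short, self-contained proof of the full theorem (Theorem~\ref{thm:main}). It consists of one counting lemma and a few lines about bag-filling. It needs no scaling, matching, induction, or case analysis on the values of the goods.

In \textbf{Section~\ref{sec:poly}}, we use the same lemma to compute an $\ell$-out-of-$d$ MMS allocation with $d=\dd$ in polynomial time (Theorem~\ref{thm:poly}). The polynomial-time algorithms of \citet{hss} need $\ceil{3n/2}$ bundles when $\ell=1$, and $\ceil{d+15d^{2/3}+\ell}$ bundles when $\ell\geq2$. The existence proof does not depend on this section.

\subsection{Techniques}

\paragraph{Bag-filling.}
Each bag starts with $\ell$ of the $\ell n$ best goods and grows until some agent accepts it. Suppose an agent is left with nothing. Then she rejected each bag that grew, just before its last good arrived. At most $n-1$ such goods went to other agents, and none of them is among the $\ell n$ best.

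\paragraph{Counting.}
We do not estimate the value of these last goods. We count how many of the agent's MMS bundles they cost her. Losing one of the $\ell n$ best goods costs at most one bundle, while losing $n-1$ of the other goods costs at most $\floor{n/2}$ bundles. This is exactly the number of spare bundles.

\section{Related Work}

\subsection{Ordinal MMS Approximations}

For $\ell=1$, the number of bundles known to suffice went from $2n-2$ \citep{ahsh} to $\ceil{3n/2}$ \citep{hs}, $\floor{3n/2}$ \citep{hss}, and $4\ceil{n/3}$ \citep{agst}. It was recently reduced to $n+O(\sqrt{n\log n})$ by \citet{eg} and to $n+O(\log^2 n)$ by \citet{fg}. These bounds transfer to $\ell>1$ by cloning each agent $\ell$ times, at a cost of $\ell-1$ more bundles. This improves on Theorem~\ref{thm:main} when $n$ is large relative to $\ell$, but it does not cover all pairs $(\ell,n)$. The only earlier proof of the full theorem that we know is the original one.

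\subsection{Bag-filling and Pigeonhole Arguments}

Bag-filling is a standard tool for MMS approximation \citep{ghodsi}. \citet{gmt} start each bag with one of the $n$ best goods, and the divider of \citet{hss} starts each bag with $\ell$ of the $\ell n$ best. It is also standard that removing one good costs one MMS bundle \citep{bl}, and that, by the pigeonhole principle, so does removing the goods ranked $n$ and $n+1$ when there are $n$ bundles \citep[see][]{gmt}.

The closest work is that of \citet[Section~3]{ar}, which contains the simplest earlier proof we know for the case $\ell=1$, $d=\ceil{3n/2}$. They remove one good from each bag and bound the removed goods by those ranked $n+1,\ldots,2n$. They then show by induction, with a pigeonhole step and an exchange of goods in each round, that deleting this block leaves $n$ acceptable bundles. A further lemma handles goods worth more than the share.

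The plan of removing one good per bag, and paying one MMS bundle for two removed goods, is thus already in their work. What we add is Lemma~\ref{lem:count}, whose single count replaces the comparison with a fixed block, the induction, the exchanges, and the lemma on large goods. The count never refers to the value of an individual MMS bundle, so it applies unchanged to every $\ell$.

\subsection{Envy-based Algorithms}

Section~\ref{sec:poly} uses the envy-graph procedure of \citet{lmms}. \citet{bk} showed that on ordered instances this procedure gives each agent $2/3$ of her $1$-out-of-$n$ MMS. Allocations that combine ordinal MMS and envy guarantees are studied by \citet{ar} and \citet{hp}.

\section{Preliminaries}

\subsection{Agents and Goods}

There is a set $N=[n]$ of agents and a set $M$ of $m$ goods. Agent $i$ has a value $v_i(g)\geq0$ for each good $g$. Valuations are \emph{additive}: $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq M$. An \emph{allocation} is a partition $(A_1,\ldots,A_n)$ of $M$, in which agent $i$ receives $A_i$. Parts of a partition may be empty.

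\subsection{The Maximin Share}

For integers $1\leq\ell\leq d$, the \emph{$\ell$-out-of-$d$ MMS} of agent $i$ is
\[
\mu_i:=\max_{(P_1,\ldots,P_d)}\ \min_{J\subseteq[d],\ |J|=\ell}\ \sum_{j\in J}v_i(P_j),
\]
where $(P_1,\ldots,P_d)$ ranges over the partitions of $M$. An \emph{$\ell$-out-of-$d$ MMS allocation} satisfies $v_i(A_i)\geq\mu_i$ for every $i$.

For each agent $i$, fix a partition attaining the maximum, and call its parts her \emph{MMS bundles}. Any $\ell k$ of them can be split into $k$ groups of $\ell$, so
\begin{equation}\label{eq:union}
v_i(U)\geq k\mu_i\qquad\text{whenever $U$ is the union of $\ell k$ MMS bundles of $i$.}
\end{equation}
Adding goods of value $0$ changes no share, so we assume that $m\geq\ell n$.

\subsection{Ordering the Instance}\label{sub:order}

An instance is \emph{ordered} if $M=\{g_1,\ldots,g_m\}$ and $v_i(g_1)\geq\cdots\geq v_i(g_m)$ for every $i$. It suffices to treat ordered instances \citep{bl,bk}. We recall the argument.

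Given any instance, let $v'_i(g_j)$ be the $j$-th largest of agent $i$'s values. The new instance is ordered and has the same shares. Take an allocation $A'$ of it. For $j=1,\ldots,m$, let the agent $i$ with $g_j\in A'_i$ pick her best remaining good in the original instance. Only $j-1$ goods are gone, so her pick is worth at least $v'_i(g_j)$. Hence each agent $i$ collects a value of at least $v'_i(A'_i)$.

\section{Ordinal Approximation of MMS by Bag-filling}\label{sec:exist}

Our goal is the following result.

\begin{theorem}[\citealp{hss}]\label{thm:main}
For all integers $\ell,n\geq1$, every instance with $n$ agents and additive valuations over goods has an $\ell$-out-of-$\dd$ MMS allocation.
\end{theorem}

From now on the instance is ordered, and
\[
r:=\floor{n/2},\qquad d:=\floor{(\ell+\tfrac12)n}=\ell n+r .
\]
Note that $n-1\leq 2r$. We call $g_1,\ldots,g_{\ell n}$ the \emph{top goods}, and all other goods \emph{fillers}. We use the order only through the fact that every agent values every top good at least as much as every filler.

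\subsection{Main Idea: Counting the Lost Bundles}

\begin{lemma}\label{lem:count}
Let $i\in N$ and $k\in[n]$. If $C\subseteq M$ contains exactly $\ell k$ top goods and all but at most $n-1$ fillers, then $v_i(C)\geq k\mu_i$.
\end{lemma}

\begin{proof}
Let $K$ be the set of top goods in $C$. \emph{Mark} the goods of $K$ and the fillers outside $C$. At most $\ell k+2r$ goods are marked, and the goods of $K$ are the $\ell k$ most valuable among them.

There are $\ell(n-k)$ top goods outside $C$. So we can choose $d-\ell(n-k)=\ell k+r$ MMS bundles of $i$ that contain none of them. Among the chosen bundles, take the $\ell k$ with the fewest marked goods, and let $U$ be their union.

The set $U$ contains at most $\ell k$ marked goods. Otherwise, one of its $\ell k$ bundles would contain at least two. Then so would each of the other $r$ chosen bundles, and more than $\ell k+2r$ goods would be marked.

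Hence the marked goods of $U$ are together worth at most $v_i(K)$. The unmarked goods of $U$ all lie in $C\setminus K$, because $U$ has no top good outside $C$. Therefore $v_i(C)\geq v_i(U)$, and $v_i(U)\geq k\mu_i$ by~\eqref{eq:union}.
\end{proof}

\subsection{Filling the Bags}

An agent is \emph{waiting} until she receives a bag. A bag is \emph{open} until it is given away, and \emph{closed} afterwards.

\begin{alg}[\textbf{Bag-filling}]\label{alg:bag}
Split the top goods arbitrarily into $n$ bags of $\ell$ goods each. While some agent is waiting, apply the first rule that is applicable:
\begin{enumerate}
\item If a waiting agent $i$ values an open bag at least $\mu_i$, give it to her.
\item If some filler is not yet in a bag, add any such filler to any open bag.
\item Stop and report failure.
\end{enumerate}
When no agent is waiting, hand out the unused fillers arbitrarily.
\end{alg}

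\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are always as many open bags as waiting agents. Rule~1 serves an agent and Rule~2 uses up a filler, so the algorithm stops. It suffices to show that it does not fail.

Suppose it fails, and let $i$ be an agent who is still waiting. Every good is now in a bag, and at most $n-1$ bags are closed. Trim the bags as follows.
\begin{itemize}
\item Keep each open bag whole. It is worth less than $\mu_i$ to $i$, since Rule~1 does not apply.
\item From each closed bag that has a filler, remove the filler added last and keep the rest. The rest is worth less than $\mu_i$ to $i$, since Rule~1 did not apply when that filler was added.
\item Discard each closed bag that has no filler.
\end{itemize}
Let $k\geq1$ be the number of sets kept, and let $C$ be their union. Then $v_i(C)<k\mu_i$. But $C$ contains exactly $\ell k$ top goods and all but at most $n-1$ fillers, which contradicts Lemma~\ref{lem:count}.
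\end{proof}

\subsection{Limits of Algorithm~\ref{alg:bag}}

If the algorithm's choices are left arbitrary, the analysis cannot be improved by even one bundle.

\begin{example}[\textbf{One bundle fewer}]\label{ex:tight}
Let $n\geq2$, $d'=d-1$ and $0<\varepsilon<1/(4d')$. All agents agree that there are $2d'$ \emph{large} goods worth $\frac12-\varepsilon$ each and $d'$ \emph{small} goods worth $2\varepsilon$ each. The goods split into $d'$ bundles of value $1$, so the $\ell$-out-of-$d'$ MMS is $\ell$.

Run the algorithm with threshold $\ell$, filling one bag at a time and using large fillers first. To reach value $\ell$, a bag needs at least $2\ell$ large goods, and at least $2\ell+1$ if it has no small good. Once a small good is used, all later bags are left with only $\ell$ large goods. So in a successful run only the last bag gets small goods. Such a run needs at least $(2\ell+1)n-1$ large goods, but there are only $2d'\leq(2\ell+1)n-2$. $\blacksquare$
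\end{example}

\section{The Same Approximation in Polynomial Time}\label{sec:poly}

Algorithm~\ref{alg:bag} uses the shares $\mu_i$, which are NP-hard to compute. Lemma~\ref{lem:count} also applies to an algorithm that never looks at them.

\begin{theorem}\label{thm:poly}
For every $\ell\geq1$, an $\ell$-out-of-$\dd$ MMS allocation can be computed with $O(mn^3+nm\log m)$ additions and comparisons.
\end{theorem}

The \emph{envy graph} of bundles $A_1,\ldots,A_n$ has an arc $i\to j$ whenever $v_i(A_i)<v_i(A_j)$. To \emph{rotate} a directed cycle is to give each agent on it the bundle of her successor.

\begin{alg}[\textbf{Envy graph with an even start}]\label{alg:envy}
Give each agent $\ell$ top goods. Then, for each filler $g$ in any order:
\begin{enumerate}
\item Rotate cycles until the envy graph is acyclic.
\item Add $g$ to the bundle of an agent with no incoming arc.
\end{enumerate}
\end{alg}

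\begin{proof}[Proof of Theorem~\ref{thm:poly}]
If $n=1$, there is nothing to do. If $m\leq\ell(n-1)$ before goods of value $0$ are added, then all shares are $0$. Otherwise, adding these goods at most doubles $m$. The reduction of Section~\ref{sub:order} takes $O(nm\log m)$ operations.

Now run Algorithm~\ref{alg:envy}. A rotation keeps the bundles intact, improves the agents on the cycle, and leaves the others with their bundles. So it lowers the number of arcs. Adding a filler creates fewer than $n$ arcs. Hence there are at most $n^2+mn=O(mn)$ rotations, each found with $O(n^2)$ operations. Step~2 is always possible, since an acyclic graph has a vertex with no incoming arc.

Fix an agent $i$, and let $A_i$ be her final bundle. Suppose a final bundle $B$ has a filler, and let $g$ be the one added last. Agent $i$ did not prefer $B\setminus\{g\}$ to her own bundle just before $g$ was added, and her own value never decreases. So $v_i(B\setminus\{g\})\leq v_i(A_i)$.

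Keep $A_i$ whole. From each other bundle remove the last filler, or discard the bundle if it has none. Let $k\geq1$ be the number of sets kept, and let $C$ be their union. Each kept set has exactly $\ell$ top goods, and at most $n-1$ fillers were removed. By Lemma~\ref{lem:count},
\[
k\cdot v_i(A_i)\ \geq\ v_i(C)\ \geq\ k\mu_i. \qedhere
\]
\end{proof}

\begin{remark}
Let $\ell=1$, and suppose the agents agree on the set of the $n$ best goods. Then Algorithm~\ref{alg:envy} can be run without the reduction of Section~\ref{sub:order}. Every bundle in its output is a singleton, or is unenvied once its last filler is removed. So the output is envy-free up to one good. If the instance is ordered and the fillers are added in descending order, the last filler is the least valuable good of its bundle. The output is then envy-free up to any good, as observed by \citet{bk} and \citet{pr}. This recovers the statements on complete allocations in Theorems~1 and~2 of \citet{ar}, with $\floor{3n/2}$ in place of $\ceil{3n/2}$.
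\end{remark}

\section{Future Directions}

The constant $\frac12$ in Theorem~\ref{thm:main} arises because two lost fillers cost one MMS bundle. Example~\ref{ex:tight} shows that a better rate requires more care in forming the bags. For $\ell=1$, \citet{agst} reach $4\ceil{n/3}$ with a more elaborate analysis of bag-filling. It would be interesting to know whether a count like Lemma~\ref{lem:count} gives $d=\ell n+n/3+O(1)$ for all $\ell$ and $n$. Another question is whether $o(n)$ spare bundles suffice uniformly in $\ell$.

\end{document}
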